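\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}
\newcommand{\pa}{\partial}
\newcommand{\cA}{{\cal A}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cV}{{\cal V}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\quad}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf Local Hamiltonian Structures of the Multi-Boson KP Hierarchies:\\ Classification and Abelianization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $M$ we construct a polynomial Miura transformation which abelianizes an arbitrary nonzero linear combination of the first, second and third Hamiltonian structures of the $2M$-boson KP hierarchy, using $M$ canonical pairs of free fields. The transformation of Aratyn, Nissimov and Pacheva for the second structure is one member of this family. It follows that the hierarchy has three compatible local polynomial brackets, and that a generic combination of them is the direct sum of two classical $W_{M+1}$ algebras of opposite levels. We also prove the converse: every local bracket, in any number of auxiliary fields, under which the KP Hamiltonians generate KP flows induces a member of this family. Hence no differential substitution abelianizes the fourth or any higher structure.
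\end{abstract}

\section{Introduction}

The multi-boson Kadomtsev--Petviashvili (KP) hierarchies are the reductions of KP to $2M$ fields which arise in multi-matrix models \cite{BX}. Aratyn, Nissimov and Pacheva abelianized their first Hamiltonian structure in \cite{ANP93} and their second one in \cite{ANP94}. That is, they expressed the Lax operator through $M$ canonical pairs of free fields whose constant brackets induce the given structure. For $M=1$ they also related the third structure to a twice refined Toda lattice, and they proposed that lattice refinement should provide free fields for the higher structures in general.

The result on the second structure was soon extended to ratios of differential operators of arbitrary orders \cite{BLX,Dickey,Cheng,MR}, and explained by the Poisson--Lie property of the Gelfand--Dickey bracket \cite{FS}. Less is known about the third structure. For $M=1$ it is local \cite{Kup}, and Miura maps come from the Antonowicz--Fordy factorization of energy-dependent Schr\"odinger operators \cite{AF}. (Third-order energy-dependent operators are studied in \cite{AFL}; we have not compared that list with our case $M=2$.) For arbitrary $M$, Pavlov and Tsarev constructed a third structure in the dispersionless limit and gave a criterion for its locality \cite{PT}. De Sole, Kac and Valeri \cite{DSKV} obtained a tri-Hamiltonian form of the KP equations with infinitely many fields from the cubic bracket of \cite{OR,LP}. We know of no abelianization of the third structure for general $M$.

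In this letter we determine which structures can be abelianized, for all $M$.
\begin{itemize}
\item Every nonzero combination of the first three structures is abelianized by an explicit polynomial Miura map with $2M$ free fields (Theorem 1).
\item No other structure of the hierarchy is local, even after adding auxiliary fields and making an arbitrary differential substitution (Theorem 2). Thus the proposal of \cite{ANP94} cannot yield a Miura map beyond the third structure.
\item For $M\ge2$ the third structure is not local in the fields $A_l,B_l$ used in \cite{BX,ANP93,ANP94} (Proposition in Section 4.2). It is local in the coefficients of the numerator and denominator of the Lax operator.
\end{itemize}

The construction writes the Lax operator as $PQ^{-1}$ and factorizes two arbitrary members of the pencil $P-\lambda Q$, whereas \cite{ANP94} factorizes those with $\lambda=0$ and $\lambda=\infty$. The idea of producing Miura maps by factorizing a spectral problem which depends on $\lambda$ is taken from \cite{AF}. The use of two Gelfand--Dickey brackets with opposite signs is taken from \cite{BLX,Dickey}.

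\section{Known Results on KP Brackets and Their Reductions}

\subsection{The First Three Brackets}

Let $D=\pa/\pa x$. For a pseudo-differential operator $Z$ we write $Z_+$ and $Z_-$ for its differential and integral parts, $Z^*$ for its adjoint, and $\Tr Z=\int\Res Z\,dx$. The action of a differential operator on a function is written $Z(\chi)$. Constants are complex, and local functionals may contain test functions. A bracket is {\em local} if it is given by a matrix differential operator. The variation generated by a functional $F$ is $\{F,\cdot\}$. A {\em gauge transformation} is a substitution $D\to D-g$, that is, conjugation by $e^{\int g}$.

The KP hierarchy and its Hamiltonians are
\begin{equation}
L=D+\sum_{k\ge1}u_kD^{-k},\qquad \frac{\pa L}{\pa t_n}=[(L^n)_+,L],\qquad H_n=\frac1n\Tr L^n .
\end{equation}
Let $\delta F=\Tr(X\delta L)$ and $\delta G=\Tr(Y\delta L)$, where $X,Y$ are differential operators. One has $\Res[L,X]=-\xi_X'$, where $\xi_X$ is a differential polynomial bilinear in the coefficients of $L_-$ and $X$. Put
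\[
\hat X=X+D^{-1}\xi_X,\qquad\mbox{so that}\quad \Res[L,\hat X]=0 .
\]
For a polynomial $f(\lambda)=\alpha+\beta\lambda+\gamma\lambda^2$ define
\begin{gather}
S_f(Z)=\alpha Z+\tfrac12\beta(LZ+ZL)+\gamma LZL,\qquad
J_f(Z)=[S_f(Z)_+,L]+S_f([L,Z]_+),\nonumber\\
\{F,G\}_f=\Tr\bigl(J_f(\hat X)\hat Y\bigr).\label{bracket}
\end{gather}
The maps $J_f$ are the linear, quadratic and cubic $R$-matrix structures of \cite{OR,LP,DSKV}. The passage from $X$ to $\hat X$ reduces them to $L_+=D$. We shall not assume the Jacobi identity for (\ref{bracket}).

For $f=1$, eq.~(\ref{bracket}) gives $-\Tr L[X,Y]$. For $f=\lambda$ we have $J_f(Z)=(LZ)_+L-L(ZL)_+$ and $J_f(\hat X)=J_f(X)+[\xi_X,L]$. The last operator has negative order, so (\ref{bracket}) becomes
\[
\Tr\bigl((LX)_+LY-(XL)_+YL\bigr)+\int dx\,\Res[L,X]\;\pa^{-1}\Res[L,Y].
\]
These are the first and second brackets in the conventions of \cite{ANP94}. The third bracket is $f=\lambda^2$.

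For $F=H_n$ one finds $\xi_X=\Res L^{n-1}$, so $Z=\hat X-L^{n-1}$ has order at most $-2$. Then $J_f(Z)=[g,L]$ for a function $g$, and $\Tr([g,L]\hat Y)=\int g\Res[L,\hat Y]=0$. Since $J_f(L^{n-1})=[(f(L)L^{n-1})_+,L]$, we obtain
\begin{equation}\label{lenard}
\{H_n,L\}_f=\alpha\frac{\pa L}{\pa t_{n-1}}+\beta\frac{\pa L}{\pa t_n}+\gamma\frac{\pa L}{\pa t_{n+1}},\qquad \frac{\pa L}{\pa t_0}=0 .
\end{equation}
In general, the $k$-th Hamiltonian structure is required to satisfy the Lenard relations $\{H_n,L\}=\pa L/\pa t_{n+k-2}$ for all $n\ge1$.

\subsection{Multi-Boson Lax Operators and the Kupershmidt--Wilson Theorem}

We write the $2M$-boson Lax operator as a ratio \cite{BLX,Dickey}:
\begin{equation}\label{PQ}
L=PQ^{-1},\quad P=D^{M+1}+\sum_{j=0}^{M}p_jD^j,\quad Q=D^M+\sum_{j=0}^{M-1}q_jD^j,\quad p_M=q_{M-1}.
\end{equation}
Its $2M$ fields are $z=(p_0,\dots,p_{M-1},q_0,\dots,q_{M-1})$. The form used in \cite{BX,ANP93,ANP94},
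\begin{equation}\label{AB}
L=D+\sum_{l=1}^MA_l(D-B_l)^{-1}\cdots(D-B_M)^{-1},
\end{equation}
is (\ref{PQ}) together with a choice of factorization $Q=(D-B_M)\cdots(D-B_1)$. The KP coefficients $u_k$ depend only on $z$.

We use the Kupershmidt--Wilson theorem \cite{KW} in the following form. Let $\{\mu_r(x),\mu_s(y)\}=\eta\,\delta_{rs}\delta'(x-y)$, and let $\cA$ be a nonzero constant multiple of $(D-\mu_M)\cdots(D-\mu_0)$. Then a functional with $\delta F=\Tr(X\delta\cA)$ generates
\begin{equation}\label{KW}
\{F,\cA\}=\eta\bigl((\cA X)_+\cA-\cA(X\cA)_+\bigr).
\end{equation}

\section{Multi-Boson KP Hierarchy: the Three-Parameter Bracket}

\subsection{The Miura Transformation}

Write $f\neq0$ as a product of two polynomials of degree at most one:
\[
f=\ell_1\ell_2,\qquad \ell_i(\lambda)=\alpha_i+\beta_i\lambda,\qquad \Delta=\alpha_2\beta_1-\alpha_1\beta_2 .
\]
Thus $\alpha=\alpha_1\alpha_2$, $\beta=\alpha_2\beta_1+\alpha_1\beta_2$, $\gamma=\beta_1\beta_2$ and $\Delta^2=\beta^2-4\alpha\gamma$. Take free fields whose only nonzero brackets are
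\begin{equation}\label{heis}
\{a_r(x),b_s(y)\}=-\delta_{rs}\delta'(x-y),\qquad r,s=1,\dots,M .
\end{equation}
Put $a=\sum_{r=1}^Ma_r$, $a_0=-a$, $b_0=0$ and
\begin{gather}
v=\tfrac12\beta a+\gamma\sum_{r=1}^M(a_rb_r-r\,a_r'),\label{v}\\
\mu_r=b_r+v-\tfrac12\Delta a_r,\qquad \nu_r=b_r+v+\tfrac12\Delta a_r\qquad(0\le r\le M).\nonumber
\end{gather}
Starting from $N_0=1$ and $\Gamma_0=0$, define differential operators by the recurrence
\begin{equation}
N_r=(D-\nu_r)N_{r-1},\qquad \Gamma_r=(D-\mu_r)\Gamma_{r-1}+a_rN_{r-1}.
\end{equation}
The Miura transformation is
\begin{equation}\label{miura}
\begin{aligned}
P&=N_M\,(D-v-\tfrac12\beta a)+\alpha_2\,\Gamma_M\,\ell_1(D-\mu_0),\\
Q&=N_M\,(1+\gamma a)-\beta_2\,\Gamma_M\,\ell_1(D-\mu_0).
\end{aligned}
\end{equation}
It is polynomial in the fields, their derivatives and the four parameters $\alpha_i,\beta_i$.

By induction $N_r+\Delta\Gamma_r=(D-\mu_r)\cdots(D-\mu_1)$. Hence
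\begin{equation}\label{fact}
\begin{aligned}
\cA_1&\equiv\alpha_1Q+\beta_1P=(D-\mu_M)\cdots(D-\mu_1)\,\ell_1(D-\mu_0),\\
\cA_2&\equiv\alpha_2Q+\beta_2P=(D-\nu_M)\cdots(D-\nu_1)\,\ell_2(D-\nu_0).
\end{aligned}
\end{equation}
For $\Delta\ne0$ these equations determine
\begin{equation}\label{inv}
P=(\alpha_2\cA_1-\alpha_1\cA_2)/\Delta,\qquad Q=(\beta_1\cA_2-\beta_2\cA_1)/\Delta .
\end{equation}

Let us check that $P$ and $Q$ have the form (\ref{PQ}). By polynomiality we may assume $\Delta\neq0$. With $m=\sum_{r=0}^M\mu_r=\sum_{r=0}^M\nu_r$, the product $(D-\mu_M)\cdots(D-\mu_0)$ equals $D^{M+1}-mD^M+\omega(\mu)D^{M-1}+\cdots$, where
\[
\omega(\mu)=\tfrac12m^2-\sum_{r=0}^M\bigl(\tfrac12\mu_r^2+(M-r)\mu_r'\bigr),\qquad
\omega(\nu)-\omega(\mu)=-\Delta\sum_{r=1}^M(a_rb_r-ra_r').
\]
By (\ref{inv}), $P$ and $Q$ are monic of orders $M+1$ and $M$, $p_M=-m$, and
\[
q_{M-1}=-m+\gamma\,\frac{\omega(\nu)-\omega(\mu)}{\Delta}+v-\tfrac12\beta a .
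\]
The right side equals $-m$ by the choice (\ref{v}) of $v$.

\head{(1) Example -- two bosons.} For $M=1$ we get $L=D+A(D-B)^{-1}$ with
\begin{gather*}
B=b+2v,\qquad v=\tfrac12\beta a+\gamma(ab-a'),\\
A=\alpha a+\tfrac12\beta(ab-a')-\tfrac14\Delta^2a^2+(b+v)'+v(b+v).
\end{gather*}

\head{(2) Example -- the second bracket.} Let $\ell_1=\lambda$ and $\ell_2=1$. The fields $c_k=a_k$ and $e_k=b_k+\frac12\sum_{1\le l<k}a_l-\frac12\sum_{l>k}a_l$ are again canonical pairs, and
\[
\mu_0=\sum_lc_l,\qquad \mu_k=e_k+\sum_{l>k}c_l,\qquad \nu_k=e_k+\sum_{l\ge k}c_l\qquad(k\ge1).
\]
Then $L=\cA_1\cA_2^{-1}$ is exactly the Lax operator of \cite{ANP94}.

\head{(3) Example -- the third bracket.} Let $\ell_1=\ell_2=\lambda$. Then $v=\sum_{r=1}^M(a_rb_r-ra_r')$. With $D_r=D-b_r-v$ we have
\[
P=D_M\cdots D_1D_0,\qquad
Q=D_M\cdots D_1(1+a)-\sum_{r=1}^MD_M\cdots D_{r+1}\,a_r\,D_{r-1}\cdots D_0 .
\]

\subsection{Poisson Property of the Miura Transformation}

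\head{Theorem 1.} {\em For every $M\ge1$ there is a $2M\times2M$ matrix differential operator $\cP_f$, linear in $f$ and with coefficients that are differential polynomials in $z$, such that for all nonzero $\ell_1,\ell_2$ with $f=\ell_1\ell_2$ the following hold.
\begin{enumerate}
\item[(i)] Under (\ref{miura}), the free-field bracket (\ref{heis}) induces $\{F,z\}=\cP_f\,\delta F/\delta z$.
\item[(ii)] The Lax operator $L=PQ^{-1}$ satisfies the KP bracket (\ref{bracket}).
\item[(iii)] The $2M$ fields $z(a,b)$ satisfy no differential-algebraic relation.
\end{enumerate}
Consequently $\cP_1$, $\cP_\lambda$ and $\cP_{\lambda^2}$ are compatible local Poisson structures of the $2M$-boson hierarchy.}

\head{Proof.} Once $\cP_f$ is defined, (i) and (ii) are polynomial identities in $\alpha_i,\beta_i$. In Steps 1--3 we therefore assume $\gamma\Delta\neq0$.

\smallskip\noindent{\em Step 1. An auxiliary pair of fields.}
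Take $M+1$ independent canonical pairs $(\tilde a_r,\tilde b_r)$, $0\le r\le M$, with brackets as in (\ref{heis}). Put $\mu_r=\tilde b_r-\frac12\Delta\tilde a_r$ and $\nu_r=\tilde b_r+\frac12\Delta\tilde a_r$, and define $P,Q$ by (\ref{fact}). Then $P$ is monic of order $M+1$, and
\[
Q=(1-\gamma\sigma)D^M+\cdots,\qquad \sigma=\sum_{r=0}^M\tilde a_r .
\]
Set $a_r=\tilde a_r$ and $b_r=\tilde b_r-\tilde b_0$ for $r\ge1$. The pairs $(a_r,b_r)$ and $(\sigma,\tilde b_0)$ are again independent canonical pairs. In these variables a shift of $\tilde b_0$ is a gauge transformation of $P$ and $Q$. The map (\ref{miura}) is the restriction to $\sigma=0$, $\tilde b_0=v$.

Let $F$ be a local functional of $z$. Call a local functional $\tilde F$ of $(P,Q)$ an {\em extension} of $F$ if on the surface $\sigma=0$ it is gauge invariant, and agrees with $F$ when $p_M=q_{M-1}$. There is a polynomial extension which does not involve the parameters: replace the leading coefficient of $Q$ by $1$, substitute $D\to D-(p_M-q_{M-1})$ in both operators, and evaluate $F$.

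On $\sigma=0$ every extension equals $F[z(a,b)]$, so $\delta\tilde F/\delta\tilde b_0$ vanishes there. The pair $(\sigma,\tilde b_0)$ thus contributes nothing to the bracket of two extensions on this surface. The bracket (\ref{heis}) of $F$ and $G$ is therefore
\begin{equation}\label{red}
\{F,G\}=\{\tilde F,\tilde G\}\big|_{\sigma=0,\ \tilde b_0=v}
\end{equation}
for any choice of extensions.

\smallskip\noindent{\em Step 2. Proof of (i).}
The fields $\mu_r$ of Step 1 commute with the $\nu_s$, and
\[
\{\mu_r(x),\mu_s(y)\}=-\{\nu_r(x),\nu_s(y)\}=\Delta\,\delta_{rs}\delta'(x-y).
\]
Since $\beta_1\beta_2\ne0$, eq.~(\ref{KW}) applies to $\cA_1$ with $\eta=\Delta$ and to $\cA_2$ with $\eta=-\Delta$. The constants $\alpha_i$ only shift $\mu_0$ and $\nu_0$.

Use the polynomial extensions, and write $\delta\tilde F=\Tr(X_P\delta P+X_Q\delta Q)$, and similarly $Y_P,Y_Q$ for $\tilde G$. Put $X_{(j)}=\alpha_jX_P-\beta_jX_Q$ and $Y_{(j)}=\alpha_jY_P-\beta_jY_Q$. By (\ref{inv}), the gradients of $\tilde F$ with respect to $\cA_1$ and $\cA_2$ are $X_{(2)}/\Delta$ and $-X_{(1)}/\Delta$. Hence
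\[
\{\tilde F,\tilde G\}=\frac{\Omega_{12}-\Omega_{21}}{\Delta},\qquad
\Omega_{ij}=\Tr\bigl((\cA_iX_{(j)})_+\cA_iY_{(j)}-(X_{(j)}\cA_i)_+Y_{(j)}\cA_i\bigr).
\]
For fixed $P,Q$ the numerator is a quadratic form in $\ell_1$ and a quadratic form in $\ell_2$, and it is antisymmetric under their exchange. It vanishes when $\ell_1$ and $\ell_2$ are proportional, so it is divisible by $\Delta$. The quotient is a symmetric bilinear form in $\ell_1,\ell_2$, that is, a linear function of $\alpha,\beta,\gamma$. It is also local and polynomial in $P,Q$. Its restriction to (\ref{PQ}) defines $\cP_f$ for every $f$, and (\ref{red}) gives (i).

\smallskip\noindent{\em Step 3. Proof of (ii).}
Let $F$ be a functional of $L$ with gradient $X$. Near $\sigma=0$ write
\[
\tilde L=PQ^{-1}=(1-\gamma\sigma)^{-1}D+g+\tilde L_-,
\]
and use the extension $\tilde F=F[D+e^{\int g}\tilde L_-e^{-\int g}]$. At $\sigma=g=0$, with $\theta'=\delta g$,
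\[
\delta\tilde F=\Tr(X\delta\tilde L)+\Tr(X[\theta,L_-])=\Tr(X\delta\tilde L)+\int\xi_X\,\delta g=\Tr(\hat X\delta\tilde L).
\]
By (\ref{inv}),
\[
\delta\tilde L=(\delta P-L\,\delta Q)Q^{-1}=\Delta^{-1}\bigl(\ell_2(L)\,\delta\cA_1-\ell_1(L)\,\delta\cA_2\bigr)Q^{-1}.
\]
So the gradients of $\tilde F$ with respect to $\cA_1$ and $\cA_2$ are $\Delta^{-1}Q^{-1}\hat X\ell_2(L)$ and $-\Delta^{-1}Q^{-1}\hat X\ell_1(L)$. Put
\[
S=S_f(\hat X)_+,\qquad C=[L,\hat X]_+,\qquad R=(Q^{-1}\hat Xf(L)Q)_+ .
\]
We have $\cA_i=\ell_i(L)Q$ and
\[
(\ell_1(L)\hat X\ell_2(L))_+=S+\tfrac12\Delta C,\qquad (\ell_2(L)\hat X\ell_1(L))_+=S-\tfrac12\Delta C .
\]
By (\ref{KW}), $\tilde F$ generates
\[
\delta\cA_1=(S+\tfrac12\Delta C)\cA_1-\cA_1R,\qquad \delta\cA_2=(S-\tfrac12\Delta C)\cA_2-\cA_2R .
\]
Equivalently,
\begin{equation}\label{flow}
\begin{aligned}
\delta P&=SP+C(\alpha Q+\tfrac12\beta P)-PR,\\
\delta Q&=SQ-C(\tfrac12\beta Q+\gamma P)-QR .
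\end{aligned}
\end{equation}
The terms with $R$ cancel in $\delta\tilde L$, leaving $\delta\tilde L=[S,L]+S_f(C)=J_f(\hat X)$. Thus (\ref{red}) equals $\Tr(J_f(\hat X)\hat Y)$, which is (ii).

This also shows that $\cP_f\,\delta F/\delta z$ is the variation (\ref{flow}) plus the infinitesimal gauge transformation restoring $p_M=q_{M-1}$. By linearity in $f$, this description holds for all $f$.

\smallskip\noindent{\em Step 4. Proof of (iii).}
Now let $\ell_1,\ell_2$ be arbitrary nonzero polynomials of degree at most one. For constant fields, $P$ and $Q$ are ordinary polynomials in a variable $p$ replacing $D$. At $a_1=\dots=a_M=0$ one has $Q=\prod_{s=1}^M(p-b_s)$ and $P=pQ$. The polynomial $P-pQ$ has degree less than $M$, and (\ref{miura}) gives, to first order in the $a_s$,
\[
(P-pQ)\big|_{p=b_r}=a_rf(b_r)\prod_{1\le s\le M,\ s\ne r}(b_r-b_s).
\]
Choose the $b_r$ distinct and with $f(b_r)\neq0$. Then the Jacobian matrix of the map $(a,b)\mapsto(Q,P-pQ)$ is block triangular and invertible at this point.

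At the same constant point, consider the Jacobian of the derivatives of $z$ of order at most $K$ with respect to the derivatives of $(a,b)$ of order at most $K$. It is block triangular, with the invertible matrix $\pa z/\pa(a,b)$ in each diagonal block. So all derivatives of $z$ are algebraically independent.

By (i) and (iii), $\cP_f$ inherits the Jacobi identity from (\ref{heis}) for every $f$. Linearity in $f$ gives compatibility. \qed

By (\ref{lenard}) the $H_n$ are in involution. They therefore define, for each $f$, a polynomial modified hierarchy on the free fields. By (iii), the number $2M$ of free fields cannot be lowered.

\subsection{Two Commuting $W_{M+1}$ Algebras}

Let $W(\lambda)$ be the gauge transform of $P-\lambda Q$ whose coefficient of $D^M$ vanishes. By the classical $W_{M+1}$ bracket we mean the one induced on $(D-\mu_M+\bar\mu)\cdots(D-\mu_0+\bar\mu)$, where $\bar\mu$ is the mean of the $\mu_r$ and $\eta=1$ in (\ref{KW}).

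\head{Corollary.} {\em Let $f$ have two distinct roots $\lambda_1,\lambda_2$. The $2M$ coefficients of $W(\lambda_1)$ and $W(\lambda_2)$ are related to $z$ by a differential-polynomial map with differential-polynomial inverse. Under $\cP_f$ the two operators commute with each other, and $W(\lambda_i)$ obeys the $W_{M+1}$ bracket multiplied by $f'(\lambda_i)$.}

\head{Proof.} Here $\lambda_i=-\alpha_i/\beta_i$ and $f'(\lambda_1)=\Delta=-f'(\lambda_2)$. In the variables of Step 1, $W(\lambda_1)$ is the product just displayed, with $\mu_0$ shifted by a constant. The same holds for $W(\lambda_2)$ and the $\nu_r$. Both products are gauge invariant, so (\ref{red}) gives their brackets.

For monic $P,Q$, each of the conditions $p_M=q_{M-1}$ and $p_M=0$ fixes the gauge by a polynomial substitution. In the gauge $p_M=0$, the operator $P-\lambda_iQ$ is $W(\lambda_i)$ with $D$ replaced by $D-\lambda_i/(M+1)$. These two operators determine $P$ and $Q$ linearly, and any $W(\lambda_1),W(\lambda_2)$ yield monic $P,Q$ with $p_M=0$. \qed

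This is the counterpart of the decomposition $W_{M+1}\oplus W_M\oplus U(1)$ of the second bracket \cite{BLX}. The third bracket is its limit as $\lambda_1,\lambda_2\to0$.

\section{Obstructions to Further Abelianization}

\subsection{The Higher Brackets}

Suppose that $z=z(w)$ is a differential substitution in any finite number of fields $w$ carrying a local bracket, and that $z$ is {\em generic}, i.e.\ satisfies no differential-algebraic relation. The substitution need not be polynomial. By the chain rule $\{F,z\}=\cP\,\delta F/\delta z$, where $\cP$ is a matrix differential operator with coefficients in the differential field $\FF$ of functions of $w$ and its derivatives. The following theorem covers all such situations. It assumes neither the Jacobi identity nor that the coefficients of $\cP$ are expressible through $z$.

\head{Theorem 2.} {\em Let $\FF\supset\CC$ be a differential field containing generic fields $z$, and let $\cP$ be a $2M\times2M$ matrix differential operator over $\FF$. Suppose that for every $n\ge1$ the variation $\delta z=\cP\,\delta H_n/\delta z$ induces
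\begin{equation}\label{hyp}
\delta L=\sum_{m\ge1}k_{nm}\frac{\pa L}{\pa t_m},
\end{equation}
a finite sum with $k_{nm}\in\CC$. Then $\cP=\cP_f$ for a polynomial $f$ of degree at most two.}

\medskip
In particular, for $k\ge4$ no local bracket satisfies the Lenard relations of the $k$-th structure. Together, Theorems 1 and 2 show that a nonzero structure satisfying (\ref{hyp}) can be abelianized if and only if it is local, and if and only if it is some $\cP_f$.

The proof needs some preparation. We pass to the usual eigenfunction form of $L$ and to the resolvent of the associated vector AKNS problem (cf.\ \cite{OS}).

Enlarge $\FF$ by a fundamental system $\Psi_1,\dots,\Psi_M$ of solutions of $Q^*(\Psi)=0$. Then the $Q_i=D^{-1}\Psi_iQ$ are differential operators. As the Wronskian of the $\Psi_i$ is nonzero, the $Q_i$ form a basis of the operators of order less than $M$. Expanding $P-DQ=\sum_i\Phi_iQ_i$, we get
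\begin{equation}
L=D+\sum_{i=1}^M\Phi_iD^{-1}\Psi_i .
\end{equation}
The $z$ are differential rational functions of $\Phi,\Psi$. Hence the $2M$ fields $\Phi_i,\Psi_i$ are also generic.

Note that $\delta L=0$ implies $\delta z=0$. Indeed, it gives $\delta P=L\,\delta Q$, so
\[
0=(L\,\delta Q)_-=\sum_i\Phi_iD^{-1}\,(\delta Q)^*(\Psi_i).
\]
The Wronskian of the $\Phi_i$ is nonzero, so $(\delta Q)^*(\Psi_i)=0$ for all $i$. Since $\delta Q$ has order less than $M$, it vanishes, and then so does $\delta P$.

Put $T_0=\bar T_0=1$, and $T_i=D^{-1}\Psi_i$, $\bar T_i=-\Phi_iD^{-1}$ for $i\ge1$. Define the $(M+1)\times(M+1)$ matrices
\[
\Pi^{[n]}_{ij}=\Res(T_iL^n\bar T_j),\qquad \Pi(\lambda)=\sum_{n\ge-1}\Pi^{[n]}\lambda^{-n-1}.
\]
For $n<-1$ the residues vanish. From $\pa\Res Z=\Res[D,Z]$ and the identities
\[
D=L-\sum_{i\ge1}\Phi_iT_i=L+\sum_{i\ge1}\bar T_i\Psi_i,\qquad DT_i=\Psi_i,\qquad \bar T_iD=-\Phi_i,
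\]
we obtain
\begin{equation}\label{res}
\pa\Pi=[U,\Pi],\qquad U=\begin{pmatrix}\lambda&-\Phi^T\\ \Psi&0\end{pmatrix},\qquad \tr\Pi=1 .
\end{equation}
The trace is constant by the first equation, and its value is found by setting $\Phi=\Psi=0$.

\head{Lemma.} {\em Let $\KK\subset\FF$ be generated as a field over $\CC$ by finitely many elements. There is $n_0$ with the following property. In every finite $\KK$-linear relation among $1$ and the $\Pi^{[n]}_{ij}$ with $(i,j)\neq(0,0)$, all terms with $n\ge n_0$ have zero coefficients.}

\head{Proof.} Let $\Xi_N$ be the set of derivatives of $\Phi,\Psi$ of order less than $N$. The transcendence degree of $\KK(\Xi_N)$ over $\CC(\Xi_N)$ is finite and does not increase with $N$. Fix $N$ from which on it is constant. The derivatives of order at least $N$ are then algebraically independent over $\KK(\Xi_N)$. So we may differentiate a relation with respect to them, treating its coefficients as constants.

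Give $\Phi_i^{(k)}$ and $\Psi_i^{(k)}$ the weight $k+1$. Then $\Pi^{[n]}$ is homogeneous of weight $n+1$. For $i,j\ge1$, up to terms of degree at least three in the fields,
\begin{equation}\label{lead}
\Pi^{[n]}_{0j}\simeq-\Phi_j^{(n)},\qquad \Pi^{[n]}_{i0}\simeq(-1)^n\Psi_i^{(n)},\qquad
\Pi^{[n]}_{ij}\simeq-\!\!\sum_{k+l=n-1}\!\!(-1)^k\Psi_i^{(k)}\Phi_j^{(l)} .
\end{equation}
Let $n$ be the largest index occurring in a relation, and suppose $n\ge n_0=2N+1$. Apply
\[
\frac{\pa}{\pa\Phi_j^{(n)}},\qquad \frac{\pa}{\pa\Psi_i^{(n)}},\qquad \frac{\pa^2}{\pa\Psi_i^{(N)}\pa\Phi_j^{(n-1-N)}} .
\]
Each operator lowers the weight by $n+1$. By (\ref{lead}) they isolate the coefficients of $\Pi^{[n]}_{0j}$, $\Pi^{[n]}_{i0}$ and $\Pi^{[n]}_{ij}$ respectively. All these coefficients vanish, a contradiction. \qed

Let $\cV$ be the $\FF[\lambda]$-span of the entries of $\Pi(\lambda)$. By the Lemma it has the basis consisting of $1$ and the $\Pi_{ij}$ with $(i,j)\ne(0,0)$. Since $\tr\Pi=1$, the $(M+1)^2$ entries of $\Pi$ form another basis. So we can define an $\FF[\lambda]$-linear map
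\[
\varepsilon:\cV\to\FF[\lambda],\qquad \varepsilon\bigl(\tr(V\Pi)\bigr)=\frac{\tr V}{M+1}.
\]
It is the identity on $\FF[\lambda]$. By (\ref{res}), $\pa\tr(V\Pi)=\tr((V'+[V,U])\Pi)$. Hence $\cV$ is stable under $\pa$, and $\varepsilon$ commutes with $\pa$.

\head{Proof of Theorem 2.}

\smallskip\noindent{\em Step 1. The gradients.}
Let $\cG(\lambda)=\sum_{n\ge1}\lambda^{-n}\,\delta H_n/\delta z$. We have
\[
\delta H_n=\Tr(Q^{-1}L^{n-1}\delta P-Q^{-1}L^n\delta Q).
\]
For $j<M$, expanding $D^j$ in the $Q_i$ gives $D^jQ^{-1}=\sum_{i\ge1}d_{ji}T_i$ with $d_{ji}\in\FF$. Also $D^MQ^{-1}=1-\sum_kq_kD^kQ^{-1}$. Taking $p_M=q_{M-1}$ into account, the components of $\cG$ are
\[
\cG_{p_j}=\sum_{i\ge1}d_{ji}\Pi_{i0},\qquad
\cG_{q_j}=-\lambda\cG_{p_j}+\delta_{j,M-1}\Bigl(\Pi_{00}-\sum_kq_k\cG_{p_k}\Bigr).
\]
They lie in $\cV$, and $\varepsilon(\cG)$ does not depend on $\lambda$.

\smallskip\noindent{\em Step 2. Determination of $f$.}
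Let $\zeta(\lambda)$ be the variation of $u_1=\Res L$ under $\delta z=\cP\cG(\lambda)$. It is obtained from $\cG$ by applying differential operators over $\FF$. Therefore $\zeta\in\cV$, $\zeta=O(\lambda^{-1})$, and $\varepsilon(\zeta)$ does not depend on $\lambda$. Write
\[
\zeta=h(\lambda)+\sum_{s\ge0}\lambda^s\tr(V_s\Pi),\qquad h\in\FF[\lambda],\quad (V_s)_{00}=0 .
\]
By (\ref{res}), $\pa\Pi_{00}=\tr(E\Pi)$, where the only nonzero entries of $E$ are $E_{0i}=-\Phi_i$ and $E_{i0}=-\Psi_i$. Thus $\pa u_1/\pa t_m=\pa\Res L^m=\tr(E\Pi^{[m]})$, and (\ref{hyp}) gives
\[
\sum_s\tr\bigl(V_s\Pi^{[n+s-1]}\bigr)=\sum_mk_{nm}\tr\bigl(E\Pi^{[m]}\bigr).
\]
Apply the Lemma to the field generated by the entries of $E$ and of the $V_s$, and take any $n>n_0$. We get $V_s=k_{n,n+s-1}E$ for all $s\ge0$. So there is $f\in\CC[\lambda]$ with
\begin{equation}\label{zeta}
\zeta=h(\lambda)+f(\lambda)\,\pa\Pi_{00}.
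\end{equation}
Now $\varepsilon(\pa\Pi_{00})=\pa\,\varepsilon(\Pi_{00})=0$, so $h=\varepsilon(\zeta)$ does not depend on $\lambda$. But $\pa\Pi_{00}=u_1'\lambda^{-2}+O(\lambda^{-3})$ and $\zeta=O(\lambda^{-1})$. Hence $\deg f\le2$.

The elements $\pa\Res L^m$, $m\ge1$, have distinct weights, and they are nonzero by (\ref{lead}) and $\tr\Pi=1$. So (\ref{zeta}) determines all the $k_{nm}$, and (\ref{hyp}) coincides with (\ref{lenard}). Since $\delta L$ determines $\delta z$, we conclude that $(\cP-\cP_f)\cG=0$.

\smallskip\noindent{\em Step 3. Uniqueness.}
It remains to show that the $2M$ components of $\cG$ are linearly independent over $\FF[D]$. The generating series of $\delta H_n/\delta\Phi_i$ and $\delta H_n/\delta\Psi_i$ are $\Pi_{i0}$ and $-\Pi_{0i}$. By the chain rule they belong to the $\FF[D]$-module generated by the components of $\cG$. By (\ref{res}),
\[
\pa^k\Pi_{i0}=(-\lambda)^k\Pi_{i0}+\cdots,\qquad \pa^k\Pi_{0i}=\lambda^k\Pi_{0i}+\cdots,
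\]
where the omitted terms have coefficients of lower degree in $\lambda$. So these $2M$ series are independent over $\FF[D]$. A module over the Ore domain $\FF[D]$ with $2M$ generators and rank $2M$ is free on these generators. Thus $\cP=\cP_f$. \qed

\subsection{The Fields $A_l$, $B_l$}

If $\gamma=0$ we may take $\beta_2=0$. Then $Q=N_M$ is factorized, and (\ref{miura}) expresses the fields of (\ref{AB}) polynomially through the free fields. For $\gamma\ne0$ our map produces only $P$ and $Q$. This cannot be improved.

\head{Proposition.} {\em Let $M\ge2$ and $\gamma\neq0$. Suppose that a local bracket of some fields $w$ induces $\cP_f$ on generic $z=z(w)$. Then $Q$ has no left factor $D-B$ with $B$ in the field $\FF$ of functions of $w$ and its derivatives. In particular, $\cP_f$ is not induced by a local bracket of the fields $A_l,B_l$.}

\head{Proof.} Suppose $Q=(D-B)\bar Q$ over $\FF$. Take $F=\int\varphi u_1$ with a test function $\varphi$. Then $\hat X=\varphi$, and $C=\varphi'$ in (\ref{flow}). By locality, $\{F,B\}$ and $\{F,\bar Q\}$ are linear differential expressions in $\varphi$. Gauge transformations preserve the factorization, so the variation (\ref{flow}) also has the form
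\[
\delta Q=-\delta B\,\bar Q+(D-B)\,\delta\bar Q
\]
with $\delta B$ and $\delta\bar Q$ linear differential expressions in $\varphi$.

Enlarge $\FF$ as in Section 4.1, choosing $\Psi_1$ with $\Psi_1'=-B\Psi_1$, so that $\Psi_1(D-B)=D\Psi_1$. As $M\ge2$, we can also adjoin $\chi\ne0$ with $\bar Q(\chi)=0$. Computing $\Psi_1\,\delta Q(\chi)$ from the last formula and from (\ref{flow}), we find
\[
\pa\bigl(\Psi_1\,\delta\bar Q(\chi)\bigr)=-\gamma\,\varphi'\,\Psi_1P(\chi)-\pa\bigl(\Psi_1\,\bar QR(\chi)\bigr).
\]
So $\varphi'\Psi_1P(\chi)$ is the derivative of a linear differential expression in $\varphi$. This forces $(\Psi_1P(\chi))'=0$.

On the other hand, $P(\chi)=\sum_i\Phi_iQ_i(\chi)$. The $Q_i(\chi)$ are constants, because $\pa Q_i(\chi)=\Psi_iQ(\chi)=0$. They are not all zero, because $1$ is a linear combination of the $Q_i$. Hence the Wronskian of $(\Psi_1\Phi_1)',\dots,(\Psi_1\Phi_M)'$ vanishes. This contradicts the genericity of $\Phi,\Psi$. \qed

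\section{Outlook}

Among the Hamiltonian structures under which the $H_n$ generate KP flows, the abelianizable ones form a three-dimensional space for every $M$, and the single formula (\ref{miura}) abelianizes all of them. Three related questions are not answered here.

First, we have not constructed lattice equations for the free fields with $\gamma\ne0$. The Proposition shows that for $M\geq2$ such fields cannot determine the $B_l$ locally, although the $B_l$ are among the Toda variables of \cite{ANP94}. Second, the Corollary reduces the quantization of a generic bracket to that of two $W_{M+1}$ algebras, but it does not provide commuting quantum Hamiltonians. Third, Theorem 2 concerns Lax operators of order one. Its proof rests on the resolvent, and it would be natural to extend it to rational Lax operators of higher order.

\begin{thebibliography}{99}
\bibitem{BX} L. Bonora and C.S. Xiong, {\em Multi-field representations of the KP hierarchy and multi-matrix models}, hep-th/9305005.
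\bibitem{ANP93} H. Aratyn, E. Nissimov and S. Pacheva, Phys. Lett. {\bf B314} (1993) 41.
\bibitem{ANP94} H. Aratyn, E. Nissimov and S. Pacheva, {\em Hamiltonian structures of the multi-boson KP hierarchies, abelianization and lattice formulation}, hep-th/9401058.
\bibitem{BLX} L. Bonora, Q.P. Liu and C.S. Xiong, {\em The integrable hierarchy constructed from a pair of KdV-type hierarchies and its associated $W$ algebra}, hep-th/9408035.
\bibitem{Dickey} L.A. Dickey, {\em On the constrained KP hierarchy II}, hep-th/9411005; {\em An additional remark}, hep-th/9411157.
\bibitem{Cheng} Y. Cheng, Commun. Math. Phys. {\bf 171} (1995) 661.
\bibitem{MR} J. Mas and E. Ramos, {\em The constrained KP hierarchy and the generalised Miura transformation}, q-alg/9501009.
\bibitem{FS} J.M. Figueroa-O'Farrill and S. Stanciu, {\em Lie-Poisson groups and the Miura transformation}, q-alg/9501027.
\bibitem{Kup} B.A. Kupershmidt, Commun. Math. Phys. {\bf 99} (1985) 51.
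\bibitem{AF} M. Antonowicz and A.P. Fordy, Commun. Math. Phys. {\bf 124} (1989) 465.
\bibitem{AFL} M. Antonowicz, A.P. Fordy and Q.P. Liu, Nonlinearity {\bf 4} (1991) 669.
\bibitem{PT} M.V. Pavlov and S.P. Tsarev, {\em Tri-Hamiltonian structures of Egorov systems of hydrodynamic type}, nlin/0306026.
\bibitem{DSKV} A. De Sole, V.G. Kac and D. Valeri, {\em Adler-Oevel-Ragnisco type operators and Poisson vertex algebras}, arXiv:2208.00154.
\bibitem{OR} W. Oevel and O. Ragnisco, Physica {\bf A161} (1989) 181.
\bibitem{LP} L.-C. Li and S. Parmentier, Commun. Math. Phys. {\bf 125} (1989) 545.
\bibitem{KW} B.A. Kupershmidt and G. Wilson, Invent. Math. {\bf 62} (1981) 403.
\bibitem{OS} W. Oevel and W. Strampp, Commun. Math. Phys. {\bf 157} (1993) 51.
\end{thebibliography}

\end{document}
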